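\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb, amsmath, amsthm, mathtools}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Equations in dense Sidon sets via translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Prendiville's quantitative form of the theorem of
Conlon, Fox, Sudakov and Zhao on translation-invariant equations in dense
almost-Sidon sets. In place of a dense model we use a union of translates of
the set, chosen greedily.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

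\section{Introduction}

The \emph{additive energy} $E(S)$ of a finite set $S \subset \Z$ is the number
of quadruples in $S^4$ with $x - x' = y - y'$. Those with $x = x'$ or $x = y$
contribute $2|S|^2 - |S|$. We call $S$ a \emph{Sidon} set if there are no
others, and speak of an \emph{almost-Sidon} set when $E(S) \leq (2+\eta)|S|^2$
with $\eta$ small. The largest such subsets of $[N]$ have order $N^{1/2}$
elements.

Fix once and for all $s \geq 5$ and non-zero integers $a_1, \dots, a_s$ whose
sum is zero. Let $\Lambda(S)$ be the number of $x \in S^s$ satisfying
\begin{equation}\label{equation}
a_1x_1 + \dots + a_sx_s = 0.
\end{equation}
Using the regularity method for graphs with few 4-cycles, Conlon, Fox, Sudakov
and Zhao \cite{CFSZ} proved that in five variables this equation has
non-trivial solutions in any almost-Sidon set of nearly maximal order of
magnitude. Prendiville \cite[Theorem 1.1]{Prendiville} then obtained the
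following effective version for all $s \geq 5$. Our purpose is to prove it more
simply.

\begin{theorem}\label{main}
There is a constant $C = C(a_1, \dots, a_s)$ with the following property. Let
$0 < \delta \leq 1$, and let $S \subset [N]$ have $|S| \geq \delta N^{1/2}$ and
$E(S) \leq (2+\eta)|S|^2$. If
\begin{equation}\label{range}
N \geq \exp\exp(C/\delta) \quad\text{and}\quad \eta \leq \exp(-\exp(C/\delta)),
\end{equation}
then
\[
\Lambda(S) \geq \exp(-C/\delta)\, N^{\frac s2 - 1}.
\]
\end{theorem}

In \cite{Prendiville} this is phrased as three alternatives, two of which are
the failure of the conditions \eqref{range}. The two corollaries drawn there
follow as before.

\begin{corollary}\label{distinct}
After $C$ is enlarged, every set satisfying the hypotheses of Theorem
\ref{main} contains a solution to \eqref{equation} in distinct integers.
\end{corollary}

\begin{corollary}\label{sidon}
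For $N \geq 3$, a Sidon set $S \subset [N]$ with no solution to
\eqref{equation} in distinct integers has $|S| = O(N^{1/2}/\log\log N)$.
\end{corollary}

Prendiville's proof adapts the transference principle of Helfgott and de Roton
\cite{HdR}. It convolves $1_S$ with a Bohr set, and shows that the resulting
function is bounded in $L^2$ and close to $1_S$ in Fourier space, after
rescaling. It then extends Bloom's theorem \cite{Bloom} on dense sets to such
functions, and returns to $S$ by means of a majorant, a counting lemma and a
telescoping identity. Jing, Pohoata and Xu \cite{JPX} follow the same scheme in
their extension to $K_{s,t}$-free sets.

We need none of these steps. Two distinct translates of a Sidon set share at
most one point, so any $|S|$ of them cover at least $|S|^2/2$ integers. Their
union $S + T$ is therefore an ordinary dense set, and Bloom's theorem applies to
it as it stands. Each solution in $S + T$ comes from a solution in $S$ to a
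shifted copy of \eqref{equation}. A pigeonhole argument supplies a large set of
shifts which barely alter the number of solutions, and we take $T$ inside it.
For an almost-Sidon set the only change is that the translates are picked
greedily. The set $S+T$ is never required to approximate $S$: we use only the
union bound \eqref{union} below.

The ingredients have antecedents. The plan of thickening $S$ by almost-periods
comes from \cite{HdR, Prendiville}. The near-disjointness of translates lies
behind the Erd\H{o}s--Tur\'an bound \cite{ET} and Ruzsa's estimate for sumsets
of Sidon sets \cite{Ruzsa}, and sets are enlarged one translate at a time in
the work of Sanders \cite{Sanders} and Bloom \cite{Bloom} on dense sets. Our
shifting lemma is a form of Bogolyubov's argument \cite{Bogolyubov}. Tung
\cite[\S4]{Tung} uses a very similar estimate and colouring when deducing a
result on chromatic numbers from Theorem \ref{main}. He also applies the dense
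theorem to the $h$-fold sumset of a $B_h$ set \cite[\S3]{Tung}, for equations
whose coefficients come in equal blocks of size $h$. What appears to be new here
is the observation that a sumset $S + T$, with $T$ a small set of
almost-periods, can replace the dense model and the counting lemma altogether.

As in \cite{Prendiville}, we quote Bloom's theorem, and we quote nothing else.
Some result on dense sets has to enter. Indeed, any set of positive density in
$[N]$ meets a translate of a largest Sidon subset of $[N]$ in
$\gtrsim N^{1/2}$ points, so Corollary \ref{distinct} implies Roth's theorem for
\eqref{equation}.

\subsection*{Paper organisation}
In \S\ref{transfer section} we state Bloom's theorem and two lemmas, and derive
Theorem \ref{main} from them. The lemmas are proved in \S\ref{shift section} and
\S\ref{packing section}, and the corollaries in \S\ref{corollary section}.

\subsection*{Notation}
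We write $[N] := \{1, \dots, N\}$ and $e(\theta) := e^{2\pi i\theta}$, and
$\{\theta\}$ is the fractional part of $\theta$. Both $X \lesssim Y$ and
$X = O(Y)$ mean that $|X|$ is at most a constant multiple of $Y$. All implied
constants may depend on $a_1, \dots, a_s$, but on nothing else unless indicated.
For finite $S \subset \Z$ put
\[
\hat 1_S(\xi) := \sum_{x \in S} e(\xi x) \quad\text{and}\quad
r_S(n) := |S \cap (S+n)|,
\]
so that $\sum_n r_S(n) = |S|^2$ and $\sum_n r_S(n)^2 = E(S)$. For $b \in \Z^s$
we abbreviate $a_1b_1 + \dots + a_sb_s$ to $a \cdot b$, and define the shifted
count
\[
\Lambda(S; b) := \#\{x \in S^s : a\cdot(x+b) = 0\}.
\]
Thus $\Lambda(S; 0) = \Lambda(S)$.

\section{Transference from a sumset}\label{transfer section}

We use Bloom's theorem in the form recorded in \cite[Theorem 3.1]{Prendiville}.

\begin{theorem}[Bloom \cite{Bloom}]\label{dense}
Let $\varepsilon > 0$ and $0 < \alpha \leq 1$. Every $A \subset [M]$ with
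$|A| \geq \alpha M$ satisfies
\[
\Lambda(A) \geq
\exp\bigl(-O_\varepsilon(\alpha^{-\frac{1}{s-2} - \varepsilon})\bigr) M^{s-1}.
\]
\end{theorem}

The first lemma finds many harmless shifts.

\begin{lemma}[Shifting]\label{shifting}
Let $\delta > 0$, and let $S \subset [N]$ have $|S| \geq \delta N^{1/2}$ and
$E(S) \leq 3|S|^2$. For each positive integer $L$ there is a set $B \subset [N]$
with $|B| \geq \exp(-O(L^5\delta^{-2}))N$ such that
\[
|\Lambda(S; b) - \Lambda(S)| \lesssim |S|^{s-2}/L
\qquad \text{for all } b \in B^s.
\]
\end{lemma}

The second says that any large set of shifts contains a few whose translates of
$S$ overlap little.

\begin{lemma}[Packing]\label{packing}
Let $\eta \geq 0$, and let $S, B \subset \Z$ be finite and non-empty, with
$E(S) \leq (2+\eta)|S|^2$ and $|B| \geq \eta|S|^2 + 2|S|$. Then some
$T \subset B$ satisfies
\[
|T| \leq |S| \quad\text{and}\quad |S+T| \geq |S|^2/4.
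\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Write $m := |S|$. Replacing $\eta$ by $\max\{\eta, 0\}$, we have
$0 \leq \eta \leq 1$. Since $r_S$ is supported on fewer than $2N$ integers,
Cauchy--Schwarz gives $m^4 \leq 2N E(S) \leq 6Nm^2$, that is
\begin{equation}\label{size}
m \leq (6N)^{1/2}.
\end{equation}
By Theorem \ref{dense}, with $\alpha = \delta^2/8$ and $\varepsilon = 1/6$,
there is $\kappa \in (0,1]$ with $1/\kappa \leq \exp(O(1/\delta))$ such that
\begin{equation}\label{kappa}
\Lambda(A) \geq \kappa N^{s-1}
\quad\text{whenever } A \subset [2N] \text{ and } |A| \geq \delta^2N/4.
\end{equation}

Let $L := \lceil K/\kappa \rceil$, where $K$ is a large constant depending only
on the $a_i$, and take $B$ from Lemma \ref{shifting}. Then
$|B| \geq \exp(-\exp(O(1/\delta)))N$. On the other hand, \eqref{size} gives
$\eta m^2 + 2m \leq (6\eta + 5N^{-1/2})N$. By \eqref{range} this is at most
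$|B|$, once $C$ is large in terms of $K$ and the $a_i$. So Lemma \ref{packing}
provides $T \subset B$ with $|T| \leq m$ for which $S + T \subset [2N]$ has at
least $\delta^2N/4$ elements.

Every solution to \eqref{equation} in $S+T$ can be written as $x + t$ with
$x \in S^s$ and $t \in T^s$. Hence, by \eqref{kappa} and Lemma \ref{shifting},
\begin{equation}\label{union}
\kappa N^{s-1} \leq \Lambda(S+T) \leq \sum_{t \in T^s} \Lambda(S; t)
\leq m^s\bigl(\Lambda(S) + O(m^{s-2}/L)\bigr).
\end{equation}
Dividing by $m^s$ and using \eqref{size}, we arrive at
\[
\Lambda(S) \geq \bigl(6^{-s/2}\kappa - O(1/L)\bigr)N^{\frac s2-1},
\]
where the implied constant does not depend on $K$. For $K$ large enough the
bracket is at least $\frac12 6^{-s/2}\kappa$, which exceeds $\exp(-C/\delta)$
when $C$ is large.
\end{proof}

The dense theorem enters only through \eqref{kappa}. Ko\'sciuszko
\cite{Kosciuszko} has shown that the exponential factor in Theorem \ref{dense}
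can be replaced by $\exp(-O(\log^7(2/\alpha)))$. With that input, the same proof
gives Theorem \ref{main} with $\log^7(2/\delta)$ in place of $1/\delta$
throughout.

\section{A shifting lemma for sets of small energy}\label{shift section}

\begin{proof}[Proof of Lemma \ref{shifting}]
Put $m := |S|$ and $H := |a_1| + \dots + |a_s|$. We work modulo
$q := 2NH|a_1 \dotsm a_s| + 1$, which is coprime to each $a_i$ and satisfies
$2NH < q \lesssim N$. Below, $\xi$ ranges over $\{0, 1/q, \dots, (q-1)/q\}$. If
$x \in S^s$ and $b \in \{0, \dots, N\}^s$ then $|a\cdot(x+b)| < q$, so
orthogonality gives
\begin{equation}\label{fourier}
\Lambda(S; b) = \frac1q \sum_\xi e(\xi\, a\cdot b) \prod_{i=1}^s \hat 1_S(a_i\xi).
\end{equation}
In the same way $\frac1q\sum_\xi |\hat 1_S(a_i\xi)|^4 = E(S)$ for each $i$. The
function $F(\xi) := \max_i |\hat 1_S(a_i\xi)|$ therefore satisfies
\begin{equation}\label{moment}
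F \leq m \quad\text{and}\quad \frac1q\sum_\xi F(\xi)^4 \leq 3sm^2.
\end{equation}
In particular, the set $\Gamma := \{\xi : F(\xi) > m/L\}$ has size at most
$3sqL^4/m^2 \lesssim L^4\delta^{-2}$.

Colour each $n \in [N]$ with the vector
$(\lfloor L\{\xi n\}\rfloor)_{\xi \in \Gamma}$, and let $B$ be a largest colour
class. Then $|B| \geq L^{-|\Gamma|}N \geq \exp(-O(L^5\delta^{-2}))N$. We claim
that for every $b \in B^s$ and every $\xi$,
\begin{equation}\label{pointwise}
F(\xi)\,|e(\xi\, a\cdot b) - 1| \leq 2\pi Hm/L.
\end{equation}
For $\xi \notin \Gamma$ this holds because $F(\xi) \leq m/L$. For
$\xi \in \Gamma$ we use that the $a_i$ sum to zero, so that
\[
\xi\, a\cdot b \equiv \sum_{i=1}^s a_i\bigl(\{\xi b_i\} - \{\xi b_1\}\bigr)
\pmod 1.
\]
As the $b_i$ share a colour, the right-hand side has absolute value at most
$H/L$, and the claim follows from $F \leq m$.

Since $s \geq 5$, we may combine \eqref{fourier}, \eqref{moment} and
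\eqref{pointwise} to get
\begin{align*}
|\Lambda(S;b) - \Lambda(S)|
&\leq \frac1q\sum_\xi F(\xi)^s\,|e(\xi\, a\cdot b) - 1| \\
&\leq m^{s-5}\cdot\frac{2\pi Hm}{L}\cdot\frac1q\sum_\xi F(\xi)^4
\leq \frac{6\pi sH m^{s-2}}{L}. \qedhere
\end{align*}
\end{proof}

\section{A packing lemma for almost-Sidon sets}\label{packing section}

\begin{proof}[Proof of Lemma \ref{packing}]
Write $m := |S|$ and $r := r_S$. We have $r(0) = m$ and, as in
\cite[\S5]{Prendiville},
\[
\sum_{n \neq 0} r(n)(r(n) - 1) = (E(S) - m^2) - (m^2 - m) \leq \eta m^2 + m.
\]
The summands here are non-negative, and $r(n) \leq 1 + r(n)(r(n)-1)$. So for any
integer $t$,
\begin{equation}\label{overlap}
\sum_{b \in B} |(S+b) \cap (S+t)| = \sum_{b \in B} r(b - t)
\leq m + |B| + (\eta m^2 + m) \leq 2|B|.
\end{equation}

Now choose $t_1, t_2, \ldots \in B$ in turn. Suppose that $j \geq 0$ of them
have been chosen. Summing \eqref{overlap} over $t = t_1, \dots, t_j$ shows that,
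for some $b \in B$, the translate $S + b$ has at most $2j$ points in
$S + \{t_1, \dots, t_j\}$. Taking $t_{j+1} := b$ therefore enlarges this sumset
by at least $m - 2j$. After $k := \lceil m/2 \rceil$ steps the set
$T := \{t_1, \dots, t_k\}$ has $|T| \leq m$ and
\[
|S + T| \geq \sum_{j=0}^{k-1}(m - 2j) = k(m - k + 1) \geq m^2/4. \qedhere
\]
\end{proof}

\section{Deduction of the corollaries}\label{corollary section}

\begin{proof}[Proof of Corollary \ref{distinct}]
As in \cite[\S6]{Prendiville}, we bound the number of solutions with a repeated
variable. There are $O(1)$ choices for the repeated pair, and after relabelling
it is $x_{s-1} = x_s$. With $m := |S|$, this leaves $m^{s-4}$ choices for
$x_4, \dots, x_s$, each of which imposes an equation
$a_1x_1 + a_2x_2 + a_3x_3 = n$ on the first three variables.

Let $\rho(u)$ count the pairs in $S^2$ with $a_1x_1 + a_2x_2 = u$. Two
applications of Cauchy--Schwarz give
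\[
\sum_u \rho(u)^2 = \sum_{a_1d + a_2d' = 0} r_S(d)r_S(d') \leq E(S)
\]
and then
\[
\sum_{x_3 \in S}\rho(n - a_3x_3) \leq (mE(S))^{1/2} \lesssim m^{3/2}.
\]
By \eqref{size}, the solutions with a repeated variable thus number
$O(m^{s - 5/2}) = O(N^{s/2 - 5/4})$. This is less than the lower bound in
Theorem \ref{main} if $N \geq \exp\exp(C'/\delta)$ and $C'$ is sufficiently
large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sidon}]
We may suppose that $S$ is non-empty. Take $\eta := 0$ and
$\delta := |S|/(6N)^{1/2}$, which is at most $1$ by the argument for
\eqref{size}. Corollary \ref{distinct} then forces $N < \exp\exp(C/\delta)$,
that is $\delta < C/\log\log N$.
\end{proof}

\end{document}
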